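\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{hyperref}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{Multiple tilings by convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiple tiling by a convex polyhedron~$P$ is a family of its translates that covers almost every point of~$\re^d$ the same number of times. We prove that if no planar projection of~$P$ is a parallelogram, then the translation vectors of every multiple tiling form a finite union of shifted lattices. This extends to all dimensions the theorems of Kolountzakis ($d=2$) and of Gravin, Kolountzakis, Robins, and Shiryaev ($d=3$). For rational polyhedra we find a necessary and sufficient condition for all multiple tilings to be periodic. For a rational zonotope, it means that the generators do not lie in two hyperplanes.
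\end{abstract}
\bigskip

\begin{center}
\large{\textbf{1. Introduction}}
\end{center}
\bigskip

Translates of a convex polyhedron $P\subset \re^d$ form a {\em multiple tiling} if almost every point of the space belongs to exactly~$k$ of them. For $k=1$, the polyhedra that tile were described by Venkov~\cite{Ven} and McMullen~\cite{McM}. Gravin, Robins, and Shiryaev~\cite{GRS} proved that, for every~$k$, the polyhedron and its facets must be centrally symmetric. They also showed that every rational polyhedron with these symmetries tiles for some~$k$. Multiple lattice tilings were characterised by Lev and Liu~\cite{LL}.

A basic question is how irregular a multiple tiling can be. The rows of a tiling by squares slide independently, so some exceptions are unavoidable. Kolountzakis~\cite{Kol} proved that in the plane parallelograms are the only ones. For all other convex polygons, the translation vectors form a finite union of shifted lattices; such sets are called {\em quasi-periodic}. Liu~\cite{Liu} later showed that these planar tilings are periodic. In~$\re^3$ the question was answered by Gravin, Kolountzakis, Robins, and Shiryaev~\cite{GKRS}. All multiple tilings are quasi-periodic unless $P$ is a {\em two-flat zonotope}, i.e., a sum of segments lying in two planes. Rational two-flat zonotopes do have tilings that are not quasi-periodic.

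To the best of our knowledge, no theorem of this kind was known for $d\ge 4$. The proofs for $d\le 3$ use the fact that every multiple tile is a zonotope. This confines the support of the Fourier transform of the tiling to explicit families of lines or planes. In higher dimensions the fact is false: the regular $24$-cell tiles~$\re^4$ and has triangular faces. Some restriction on the shape is also essential, since there exist non-convex tiles without periodic tilings~\cite{GT2}.

In this paper we obtain the structure theorem in all dimensions (Theorem~\ref{th.10}). Every exceptional polyhedron can be projected onto a parallelogram. For rational polyhedra we give an exact criterion (Theorem~\ref{th.20}).

The geometric part of the proof follows an idea that Protasov and Zaitseva~\cite{PZ} used to classify self-affine polyhedral tiles. They inspect a tiling at an extreme vertex, where the translates cannot hide one another, and then pass through faces of growing dimension until a product shape appears. We do the same with a signed layer of tiles near its extreme face. The algebraic part uses a dilation argument going back to Tijdeman~\cite{Tij}, combined with the Nullstellensatz as in Kari and Szabados~\cite{KS}. Periodic components are extracted by averaging, as in~\cite{Bh, GT1}. Related methods were applied to Delone sets in~\cite{HK}.
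\bigskip

\begin{center}
\large{\textbf{2. The main results}}
\end{center}
\bigskip

Throughout the paper $d\ge 2$, and $P\subset \re^d$ is a compact convex polyhedron with a nonempty interior. A {\em lattice} is a discrete subgroup of~$\re^d$ of rank~$d$. For a function~$g$ on~$\re^d$ with a locally finite support, we write
$$
\one_P * g \ = \ \sum_{\lambda \in \re^d} g(\lambda)\, \one_{P+\lambda}\, .
$$

\begin{defi}\label{d.10}
A {\em multiple tiling} by~$P$ is a function $m:\re^d\to \{0,1,2,\ldots\}$ with a locally finite support such that $\one_P*m$ equals a positive constant almost everywhere. It is {\em periodic} if it is invariant under a lattice. It is {\em quasi-periodic} if it is a finite sum of indicator functions of shifted lattices, which may be different.
\end{defi}

Thus $m(\lambda)$ is the number of copies of the tile $P+\lambda$. By a {\em planar projection} of~$P$ we mean its image under a linear map onto~$\re^2$.

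\begin{theorem}\label{th.10}
If no planar projection of a convex polyhedron $P\subset\re^d$ is a parallelogram, then every multiple tiling by~$P$ is quasi-periodic.
\end{theorem}

For $d=2$, this is the theorem of Kolountzakis on convex polygons. A projection of a zonotope is generated by the projections of its generators. Hence a zonotope can be projected onto a parallelogram precisely when its generators lie in two hyperplanes. So, for $d=3$, we recover the theorem of~\cite{GKRS}.

The second result identifies the source of irregular tilings.

\begin{defi}\label{d.20}
A function $\rho:\re^d\to\z$ is {\em flat} if its support lies in a hyperplane and consists of finitely many cosets of a discrete subgroup~$H$, on each of which $\rho$ is constant. We call $H$ a {\em group of}~$\rho$. A {\em switch} of~$P$ is a nonzero flat function such that $\one_P*\rho=0$ almost everywhere.
\end{defi}

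In other words, a switch is a pair of different periodic layers of tiles that cover the space in the same way. An example is a row of squares together with the same row shifted by half a side.

Let $\Gamma$ be the additive group generated by the vertices of~$P$. We call $P$ {\em rational} if $\Gamma$ is a lattice.

\begin{theorem}\label{th.20}
1) If $P$ has no switches, then every multiple tiling by~$P$ is quasi-periodic.

2) If $P$ is rational and admits a multiple tiling, then the following are equivalent:

\quad a) all multiple tilings by~$P$ are periodic;

\quad b) all multiple tilings by~$P$ are quasi-periodic;

\quad c) $P$ has no switches.
\end{theorem}

\begin{cor}\label{c.10}
All multiple tilings by a rational zonotope in~$\re^d$ are periodic if and only if its generators do not lie in a union of two hyperplanes. If they do, then the zonotope has a multiple tiling that is not quasi-periodic.
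\end{cor}

So Theorem~\ref{th.10} is sharp for rational zonotopes in every dimension. For other polyhedra, Theorem~\ref{th.20} can give more. The $24$-cell projects onto a square, and yet we have the following.

\begin{cor}\label{c.20}
Every multiple tiling by the regular $24$-cell is periodic.
\end{cor}

Two questions on irrational polyhedra are not decided here. The first is which of those having a switch admit a tiling that is not quasi-periodic. The second is whether the tilings in Theorem~\ref{th.10} are always periodic, as they are in the plane.
\bigskip

\begin{center}
\large{\textbf{3. The roadmap of the proofs}}
\end{center}
\bigskip

Section~5 contains the proof of Theorem~\ref{th.10}, and the first part of Theorem~\ref{th.20} is obtained on the way. The second part and the corollaries are proved in Section~6. Three lemmas on discrete functions are proved in the Appendix.
\bigskip

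\textbf{The steps of the proof of Theorem~\ref{th.10}}.
\medskip

\noindent {\tt Step~1}. At every point of the space, the corners of the tiles having a vertex there must cancel modulo cones that contain lines. This is a finite system of convolution equations for~$m$ with integer coefficients (Proposition~\ref{p.10}). We call its solutions {\em balanced}.
\medskip

\noindent {\tt Step~2}. Every nonzero flat balanced function produces a switch (Proposition~\ref{p.20}).
\medskip

\noindent {\tt Step~3}. The equations of Step~1 remain valid after many dilations (Lemma~\ref{l.10}). This splits~$m$ into summands, each invariant under a subgroup of~$\Gamma$ (Lemma~\ref{l.20}). A non-discrete subgroup gives a zero summand, and a discrete subgroup of rank less than~$d$ gives a switch. So, in the absence of switches, $m$ is a sum of periodic functions (Proposition~\ref{p.30}).
\medskip

\noindent {\tt Step~4}. Functions with incommensurable periods cannot compensate each other (Lemma~\ref{l.30}). Hence the summands can be taken nonnegative and integer, and $m$ is quasi-periodic (Proposition~\ref{p.40}).
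\medskip

\noindent {\tt Step~5}. It remains to find the shape of a polyhedron with a switch. We place the switch horizontally and look just below the top face of~$P$. There the translates of a descending edge cannot cancel, while the translates of~$P$ do. We take a face of the largest dimension whose translates do not cancel. It forces a family of parallel faces that reach the top and go all around~$P$. This yields a rectangular projection (Proposition~\ref{p.50}).
\bigskip

\textbf{The idea of the proof of Theorem~\ref{th.20}}. For a rational polyhedron, all lattices of Step~3 are commensurable, so $m$ is periodic. Conversely, a switch can be inserted into a periodic tiling of sufficiently large multiplicity. This changes the tiling along one hyperplane only, which destroys quasi-periodicity. In~$\re^3$, tilings without quasi-periodicity were first constructed for two-flat zonotopes in~\cite{GKRS}.
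\bigskip

\begin{center}
\large{\textbf{4. Notation and preliminary facts}}
\end{center}
\bigskip

We use the following theorem from~\cite{GRS}: {\em if a convex polyhedron admits a multiple tiling, then it is centrally symmetric and so are all its facets.} In this case any two opposite facets are translates of each other by a vector from~$\Gamma$.
\bigskip

\begin{center}
\textbf{4.1. Discrete functions}
\end{center}
\bigskip

For $g:\re^d\to\re$, we set
$$
\|g\| \ = \ \sup_{Q}\ \sum_{x\in Q}|g(x)|\, ,
$$
where $Q$ runs over all translates of the unit cube. An integer-valued function of finite norm has a locally finite support. Every multiple tiling~$m$ has a finite norm. Indeed, the tiles $P+\lambda$, $\lambda\in Q$, lie in $P+Q$ and cover it at most~$k$ times, where $k$ is the multiplicity of the tiling.

We denote $(\delta_a*g)(x)=g(x-a)$ and $\Delta_a=\delta_a-\delta_0$. A function is {\em $H$-periodic} if it is invariant under shifts from a subgroup~$H$. If $H$ is not discrete, then every $H$-periodic function of finite norm is zero.

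The group $\Gamma$ is finitely generated and torsion-free. Hence the finite sums $f=\sum c_a\delta_a$, $a\in\Gamma$, $c_a \in \co$, form a ring of Laurent polynomials~$\co[\Gamma]$ with respect to convolution. The value of~$f$ at a homomorphism $\chi:\Gamma\to\co\setminus\{0\}$ is $\sum c_a\chi(a)$. We write $f^{(n)}=\sum c_a\delta_{na}$.

Two lattices are {\em commensurable} if their intersection is a lattice. This is an equivalence relation. A finite sum of functions with commensurable period lattices is periodic.
\bigskip

\begin{center}
\textbf{4.2. Corners}
\end{center}
\bigskip

All cones are polyhedral and have the apex at the origin. We need the theorem of Lawrence~\cite{Law} and of Pukhlikov and Khovanskii~\cite{PK}; see also~\cite{Bar}.
\smallskip

{\em There is a linear map~$\cL$ from the span of indicator functions of closed convex cones in~$\re^d$ to rational functions of $z\in\co^d$ with the following properties. If $K$ contains no line, then $\cL(\one_K)(z)=\int_K e^{(x,z)}dx$ whenever the integral converges absolutely. If $K$ contains a line, then $\cL(\one_K)=0$.}
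\smallskip

In particular, $\cL$ vanishes on cones of dimension less than~$d$. Therefore it vanishes on every function of that span which is zero almost everywhere.

The {\em corner} of~$P$ at a vertex~$v$ is the cone $K_v$ generated by $P-v$. Put $R_v=\cL(\one_{K_v})$. This function is regular at every~$z$ that is not orthogonal to an edge of~$P$. For all such~$z$, Brion's formula~\cite{Br, Bar} holds:
\begin{equation}\label{eq.brion}
\int_P e^{(x,z)}\,dx \ = \ \sum_v R_v(z)\,e^{(v,z)}\, .
\end{equation}
Here and below, $v$ runs over the vertices of~$P$.

\begin{defi}\label{d.30}
A function $g:\re^d\to\z$ is {\em balanced} if $\ \sum_v g(x-v)\,R_v=0\ $ for every $x\in\re^d$.
\end{defi}

The functions $R_v$ generate a free abelian group. Choose its basis $B_1,\ldots,B_s$ and write $R_v=\sum_i c_{iv}B_i$ with $c_{iv}\in\z$. Then an integer-valued function~$g$ is balanced precisely when
\begin{equation}\label{eq.f}
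f_i*g \ = \ 0, \quad i=1,\ldots,s, \qquad \mbox{where}\quad f_i=\sum_v c_{iv}\,\delta_v\, .
\end{equation}
\bigskip

\begin{center}
\large{\textbf{5. Proof of Theorem~\ref{th.10}}}
\end{center}
\bigskip

We first relate tilings and switches to balanced functions.

\begin{prop}\label{p.10}
Let $g$ be an integer-valued function with a locally finite support. If $\one_P*g$ equals a constant almost everywhere, then $g$ is balanced.
\end{prop}
{\tt Proof.} Denote that constant by~$c$ and fix a point~$x$. If $x\in P+\lambda$, let $T_\lambda$ be the cone generated by $P+\lambda-x$. A sufficiently small ball centered at~$x$ meets only those tiles $P+\lambda$, $g(\lambda)\ne 0$, that contain~$x$. In this ball each of them coincides with $x+T_\lambda$. By homogeneity, $\sum g(\lambda)\one_{T_\lambda}=c$ almost everywhere in~$\re^d$.

The cone $T_\lambda$ contains a line unless $x-\lambda$ is a vertex~$v$ of~$P$, and then $T_\lambda=K_v$. The whole space also contains a line. Applying~$\cL$, we get $\sum_v g(x-v)R_v=0$.

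{\hfill $\Box$}
\medskip

\begin{prop}\label{p.20}
If there is a nonzero flat balanced function with a group~$H$, then $P$ has a switch with the same group.
\end{prop}
{\tt Proof.} Let $\rho_0$ be that function and let $W$ be the linear span of~$H$. Let $e_1,\ldots,e_q$ be the edge vectors of~$P$ that lie in~$W$; possibly $q=0$. For $\varepsilon>0$, put
$$
\rho \ = \ \Delta_{\varepsilon e_1}*\cdots*\Delta_{\varepsilon e_q}*\rho_0\, .
$$
The hyperplane containing the support of~$\rho_0$ is parallel to~$W$, so $\rho$ is flat with the group~$H$. The convolution of the $\Delta_{\varepsilon e_j}$ is nonzero, and the diameter of its support is $O(\varepsilon)$. The distances between points of the support of~$\rho_0$ are bounded below. Hence $\rho\ne0$ for small~$\varepsilon$.

The function $\one_P*\rho$ is integrable on the group $\re^d/H$. The dual group is $H^*=\{\xi : \ (\xi,h)\in\z \ \mbox{for all}\ h\in H\}$, which is a union of affine subspaces parallel to~$W^{\perp}$. The Fourier transform of $\one_P*\rho$ at $\xi\in H^*$ is
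\begin{equation}\label{eq.ft}
\widehat{\one}_P(\xi)\ \widehat{\rho}_0(\xi)\ \prod_{j=1}^q\bigl(e^{-2\pi i\varepsilon(e_j,\xi)}-1\bigr)\, ,
\end{equation}
where $\widehat{\one}_P(\xi)=\int_Pe^{-2\pi i(x,\xi)}dx$, and $\widehat\rho_0(\xi)$ is the finite sum of $\rho_0(x)e^{-2\pi i(x,\xi)}$ over $x\in \re^d/H$.

Multiply the equality $\sum_v\rho_0(x-v)R_v=0$ by $e^{-2\pi i(x,\xi)}$ and sum over $\re^d/H$. We obtain
$$
\widehat\rho_0(\xi)\,\sum_v R_v(z)\,e^{-2\pi i(v,\xi)} \ = \ 0
$$
identically in~$z$. If $\xi$ is not orthogonal to any edge, then we set $z=-2\pi i\xi$ and see from~(\ref{eq.brion}) that (\ref{eq.ft}) vanishes. If $\xi$ is orthogonal to an edge from~$W$, then the product in~(\ref{eq.ft}) vanishes. Every other point of~$H^*$ is orthogonal to an edge $e\notin W$. Those points are nowhere dense in~$H^*$, because $(e,\cdot)$ is not constant on~$W^\perp$. By continuity, (\ref{eq.ft}) vanishes on all of~$H^*$. Thus $\one_P*\rho=0$ almost everywhere.

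{\hfill $\Box$}
\medskip

The next two lemmas are versions of known facts on functions on~$\z^d$, see~\cite{KS, GT1, Tij}.

\begin{lemma}\label{l.10}
Let $f\in\co[\Gamma]$ have integer coefficients, and let $g$ be a bounded integer-valued function such that $f*g=0$. Then there is a positive integer~$M$ such that $f^{(1+jM)}*g=0$ for all integers $j\ge0$.
\end{lemma}

\begin{lemma}\label{l.20}
Let $H_1,\ldots,H_n$ be subgroups of~$\re^d$ generated by finite sets $S_1,\ldots,S_n$, and let $\|g\|<\infty$. Suppose that, for some~$N$,
$$
\Delta_{a_1}^N*\cdots*\Delta_{a_n}^N*g \ = \ 0 \qquad \mbox{for all}\quad a_1\in S_1,\ \ldots,\ a_n\in S_n
$$
(the powers are convolution powers). Then $g=g_1+\cdots+g_n$, where $g_j$ is $H_j$-periodic and $\|g_j\|<\infty$.
\end{lemma}
{\tt Proofs} of both lemmas are given in the Appendix.

\begin{prop}\label{p.30}
If $P$ has no switches, then every multiple tiling~$m$ is a finite sum of functions of finite norm, each of which is periodic with respect to a lattice contained in~$\Gamma$.
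\end{prop}
{\tt Proof.} By Proposition~\ref{p.10}, $m$ satisfies~(\ref{eq.f}). Apply Lemma~\ref{l.10} to every~$f_i$ and let $M$ be a common multiple of the numbers obtained. Let $I\subset \co[\Gamma]$ be the ideal generated by all $f_i^{(1+jM)}$, $j\ge 0$. Then $f*m=0$ for every $f\in I$.

Consider a common zero~$\chi$ of the ideal~$I$. We have
$$
\sum_v c_{iv}\,\chi(v)\,\bigl(\chi(v)^M\bigr)^j \ = \ 0 \qquad\mbox{for all}\ i \ \mbox{and all}\ j\ge0 .
$$
Split the vertices into classes according to the value of $\chi(v)^M$. Geometric progressions with different ratios are linearly independent. Therefore
\begin{equation}\label{eq.class}
\sum_{v\in C}c_{iv}\,\chi(v) \ = \ 0 \qquad\mbox{for every class}\ C\ \mbox{and every}\ i .
\end{equation}
Let $H_\chi$ be the group generated by the differences of vertices from the same class. Then $\chi^M=1$ on~$H_\chi$. Consequently, two vertices belong to one class if and only if their difference belongs to~$H_\chi$.

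We claim that {\em $H_\chi$ is either a lattice or a non-discrete group.} Suppose it is discrete and has rank less than~$d$. For $h\in H_\chi$, the number $\chi(-h)$ is an $M$th root of unity. Let $\rho_0(h)$ be its trace from the field $\q(e^{2\pi i/M})$ to~$\q$, and put $\rho_0=0$ outside~$H_\chi$. Then $\rho_0$ is integer-valued, $\rho_0(0)\ne0$, and $\rho_0$ is flat with the group~$MH_\chi$.

For every~$x$, the number $(f_i*\rho_0)(x)$ is the trace of the sum of $c_{iv}\chi(v-x)$ over the vertices $v\in x+H_\chi$. Either there are no such vertices, or $x\in\Gamma$ and they form one class. By~(\ref{eq.class}), the sum is zero. Thus $\rho_0$ is balanced, and Proposition~\ref{p.20} gives a switch. This contradiction proves the claim.

There are only finitely many partitions of the vertex set, so the groups~$H_\chi$ form a finite family~$\cH$. Fix a finite generating set for each $H\in\cH$. Choose arbitrarily one generator $a_H$ from each of these sets, and consider the convolution of the elements $\Delta_{Ma_H}$, $H\in\cH$. It vanishes at every zero~$\chi$ of~$I$, because its factor with $H=H_\chi$ does. By the Nullstellensatz, some power of it belongs to~$I$. One exponent serves all the finitely many choices of the generators.

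Now Lemma~\ref{l.20} gives $m=\sum_{H\in\cH}m_H$, where $m_H$ is $MH$-periodic and has a finite norm. If $H$ is not discrete, then $m_H=0$. For all other~$H$, the group $MH\subset \Gamma$ is a lattice.

{\hfill $\Box$}
\medskip

The summands in Proposition~\ref{p.30} are only known to be real-valued. The following lemma recovers them from their sum.

\begin{lemma}\label{l.30}
Let $g=g_1+\cdots+g_n$, where $\|g_j\|<\infty$, $g_j$ is $L_j$-periodic, and the lattices $L_j$ are pairwise incommensurable. Then, for all $j$, $x\in\re^d$, and $\varepsilon>0$, the inequality $|g(y)-g_j(x)|\le\varepsilon$ holds at all points $y\in x+L_j$ outside finitely many hyperplanes. In particular, it holds at some point outside any prescribed hyperplane.
\end{lemma}
{\tt Proof} is given in the Appendix.

\begin{prop}\label{p.40}
If $P$ has no switches, then every multiple tiling by~$P$ is quasi-periodic.
\end{prop}
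{\tt Proof.} Take the decomposition from Proposition~\ref{p.30} and merge the summands with commensurable lattices. We get $m=m_1+\cdots+m_n$ with pairwise incommensurable lattices~$L_j$. By Lemma~\ref{l.30}, every value of~$m_j$ is a limit of values of~$m$. Hence it is a nonnegative integer. Since $m_j$ is $L_j$-periodic and has a finite norm, it is a finite sum of indicator functions of cosets of~$L_j$.

{\hfill $\Box$}
\medskip

We turn to the geometry of switches. Let $\rho$ be a switch. After a translation, its support lies in a hyperplane $\eta^\perp$. We call this hyperplane {\em horizontal} and call $(x,\eta)$ the {\em height} of~$x$.

For a face~$E$ of~$P$, let $\mu_E$ be the Lebesgue measure of dimension $\dim E$ on~$E$. Let $\rho*\mu_E$ be the sum of its translates with the weights~$\rho(\lambda)$. The polyhedron~$P$ is regarded as its own face, so $\rho*\mu_P=0$. If $n$ is a unit vector parallel to~$E$, then $E^n$ denotes the facet of~$E$ with the outer normal~$n$. If there is no such facet, we put $\mu_{E^n}=0$.

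The next lemma passes from a face to its facets. Differentiation of this kind is standard in the subject, cf.~\cite{Kol, LL}.

\begin{lemma}\label{l.40}
Let $E_1,\ldots,E_q$ be parallel faces of the same dimension $r\ge1$, and let $n$ be a unit vector parallel to them. If $\ \sum_i c_i\,\rho*\mu_{E_i}=0$ on an open set~$\Sigma$, then
$$
\sum_i c_i\ \rho*\bigl(\mu_{E_i^{n}}-\mu_{E_i^{-n}}\bigr) \ = \ 0 \qquad\mbox{on}\quad \Sigma .
$$
\end{lemma}
{\tt Proof.} By the divergence theorem, the derivative of $\mu_{E_i}$ in the direction~$n$ is $-\sum_D (n,n_D)\,\mu_D$. Here $D$ runs over the facets of~$E_i$, and $n_D$ is the outer unit normal of~$D$ in the plane of~$E_i$. Differentiating the given equality, we get a linear relation on~$\Sigma$ between the measures $\rho*\mu_D$. For non-parallel facets~$D$ these measures are mutually singular, because two non-parallel planes of dimension $r-1$ meet in a set of smaller dimension. Hence the terms with $n_D=\pm n$ sum to zero separately.

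{\hfill $\Box$}
\medskip

Let $\Sigma$ be an open horizontal slab. We call a face~$E$ {\em active} in~$\Sigma$ if $\rho*\mu_E\ne0$ on~$\Sigma$. An active face meets~$\Sigma$, since the shifts are horizontal. We note two properties.
\smallskip

(i) {\em Every non-horizontal edge that meets~$\Sigma$ is active.} Indeed, its horizontal translates lie on different lines and cannot cancel.
\smallskip

(ii) {\em If a face is not active and its facet~$E$ is active, then this face has a second facet~$E'$ parallel to~$E$, and $\rho*\mu_{E'}=\rho*\mu_E$ on~$\Sigma$. In particular, $E'$ is active.} This is Lemma~\ref{l.40} with $q=1$.
\smallskip

We can now prove the main geometric statement.

\begin{prop}\label{p.50}
If a centrally symmetric polyhedron~$P$ has a switch, then some planar projection of~$P$ is a parallelogram.
\end{prop}
{\tt Proof.} Place the center of~$P$ at the origin. Let $h$ be the maximal height on~$P$ and let $G$ be the face on which it is attained. Take a slab $\Sigma=\{x: \ h-\varepsilon<(x,\eta)<h\}$ that contains no vertices of~$P$. Every face that meets~$\Sigma$ is non-horizontal and has a vertex in~$G$. In particular, this holds for all active faces.

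Some edge of~$P$ descends from~$G$, and it is active by~(i). The polyhedron~$P$ is not active. Hence the largest dimension~$r$ of an active face satisfies $1\le r\le d-1$. Let $E$ be an active face of dimension~$r$ and let $V$ be the $r$-dimensional subspace parallel to it. Denote by $P'$ the orthogonal projection of~$P$ to~$V^\perp$. The face~$E$ is the full preimage in~$P$ of a vertex of~$P'$.

Consider an edge of~$P'$ at that vertex (if $P'$ is a segment, we take $P'$ itself). Its preimage is a face of dimension $r+1$ with the facet~$E$. This face is not active, by the maximality of~$r$. By~(ii), it has another active facet parallel to~$E$. That facet is the preimage of the second end of the edge. We can repeat the argument at the new vertex. Since the graph of~$P'$ is connected, {\em the preimage of every vertex of~$P'$ is an active face. So it meets~$G$.}

Take a nonzero $u\in V^\perp$. Since $E$ is not horizontal, $u$ and $\eta$ are linearly independent. Let $b$ be the maximum of $(x,u)$ on~$P$; the minimum is~$-b$. Both values are attained on preimages of vertices of~$P'$, and therefore both are attained on~$G$. Thus the image of~$P$ under the map $x\mapsto\bigl((x,\eta),(x,u)\bigr)$ contains the points $(h,\pm b)$. By symmetry, it contains $(-h,\pm b)$. On the other hand, it lies in the rectangle $[-h,h]\times[-b,b]$. Hence it is equal to this rectangle.

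{\hfill $\Box$}
\medskip

{\tt Proof of Theorem~\ref{th.10}.} If $P$ admits a multiple tiling, then it is centrally symmetric. By Proposition~\ref{p.50}, it has no switches. It remains to apply Proposition~\ref{p.40}.

{\hfill $\Box$}
\bigskip

\begin{center}
\large{\textbf{6. Proof of Theorem~\ref{th.20}}}
\end{center}
\bigskip

{\tt Proof of Theorem~\ref{th.20}.} The first part is Proposition~\ref{p.40}. Let now $P$ be rational and admit a multiple tiling.

If $P$ has no switches, then all the lattices in Proposition~\ref{p.30} have finite index in~$\Gamma$. Their intersection is a lattice of periods of~$m$. So c) implies a). Clearly, a) implies b).

To show that b) implies c), suppose $P$ has a switch with a group~$H$. It is balanced by Proposition~\ref{p.10}. Restrict it to a coset of~$\Gamma$ that meets its support, and extend by zero. Each equation in Definition~\ref{d.30} involves only one coset of~$\Gamma$, so the new function is balanced too. It is flat with the group $H'=H\cap\Gamma$, because a coset of~$H$ meets a coset of~$\Gamma$ in at most one coset of~$H'$. By Proposition~\ref{p.20}, there is a switch~$\rho$ with the group $H'\subset\Gamma$.

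Opposite facets of~$P$ differ by vectors from~$\Gamma$. Hence their contributions to the gradient of $\one_P*\one_\Gamma$ cancel, and this function is constant almost everywhere. Let $x_1,\ldots,x_q$ represent the cosets of~$H'$ in the support of~$\rho$. Put
$$
m_0 \ = \ \sum_{i=1}^q|\rho(x_i)|\ \one_{x_i+\Gamma}\, ,\qquad m \ = \ m_0+\rho\, .
$$
Then $m_0$ is a periodic multiple tiling and $m_0\ge|\rho|$. So $m\ge0$ and $\one_P*m=\one_P*m_0$ almost everywhere. Thus $m$ is a multiple tiling.

If $m$ is quasi-periodic, then $\rho=m-m_0$ is a finite sum of periodic functions of finite norm. After merging, we may assume that their lattices are pairwise incommensurable. Since $\rho$ vanishes outside a hyperplane, Lemma~\ref{l.30} shows that all these functions are zero. This is impossible, as $\rho\ne0$. Hence $m$ is not quasi-periodic.

{\hfill $\Box$}
\medskip

{\tt Proof of Corollary~\ref{c.10}.} We take the generators pairwise non-parallel. Then they are edge vectors and belong to~$\Gamma$. Opposite facets of a zonotope differ by vectors from~$\Gamma$, so, as above, $\one_\Gamma$ is a multiple tiling. If the generators do not lie in two hyperplanes, then no planar projection is a parallelogram. By Proposition~\ref{p.50} there are no switches, and Theorem~\ref{th.20} applies.

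Suppose the generators lie in two hyperplanes. Let $e_1,\ldots,e_q$ be those in the first one. They generate a discrete group~$H$ of rank less than~$d$. For small $\varepsilon > 0$, the function $\rho=\Delta_{\varepsilon e_1}*\cdots*\Delta_{\varepsilon e_q}*\one_H$ is flat and nonzero.

A zonotope can be dissected into parallelepipeds, each spanned by $d$ linearly independent generators~\cite{Sh}. The remaining generators do not span~$\re^d$. Hence every such parallelepiped~$\Pi$ has some edge~$e_j$. Its translates by multiples of~$e_j$ tile a cylinder parallel to~$e_j$. So $\one_\Pi*\one_H$ is invariant, up to null sets, under all shifts along~$e_j$, and therefore $\one_\Pi*\rho=0$. Thus $\rho$ is a switch, and Theorem~\ref{th.20} gives a tiling that is not quasi-periodic.

{\hfill $\Box$}
\medskip

{\tt Proof of Corollary~\ref{c.20}.} The $24$-cell~$P$ is the convex hull of the vectors $\pm e_i\pm e_j\in\re^4$, $i\ne j$, where now $e_i$ is the standard basis. It is rational, and its facets are regular octahedra. The center of each facet lies on its normal ray, and the normals of adjacent facets form an angle of~$60^\circ$. We need to show that there are no switches.

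Assume $\rho$ is a horizontal switch. There is a non-horizontal facet~$F$ whose center has a positive height. (If a horizontal facet has a positive height, take an adjacent one.) The opposite facet is a lower translate of~$F$. Take a thin slab~$\Sigma$ just below the top face of~$F$ that contains no vertices and misses the opposite facet. By~(ii), $F$ is not active in~$\Sigma$.

A triangle has no parallel sides. Hence, by~(i) and~(ii), every triangular face~$D$ of~$F$ that meets~$\Sigma$ is active. By~(ii) again, the opposite triangle~$D'$ of~$F$ also meets~$\Sigma$, and
\begin{equation}\label{eq.tri}
\rho*\mu_D \ = \ \rho*\mu_{D'}\qquad\mbox{on}\quad\Sigma .
\end{equation}
If the top face of~$F$ were a vertex or an edge, then a triangle containing it would meet~$\Sigma$, while the opposite triangle would not. So the top face is a triangle $v_1v_2v_3$. With the origin at the center of~$F$, the other vertices of~$F$ are $-v_1,-v_2,-v_3$.

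Take $D$ with the vertices $v_1,v_2,-v_3$; then $D'=-D$. The edge $E=[v_1,-v_3]$ of~$D$ and the edge $E'=[v_3,-v_1]$ of~$D'$ have opposite outer normals, and $E'=E+v_3-v_1$. Applying Lemma~\ref{l.40} to~(\ref{eq.tri}), we get $\rho*(\mu_E+\mu_{E'})=0$ on~$\Sigma$. Distinct horizontal translates of~$E$ lie on distinct lines, so $\delta_{v_3-v_1}*\rho=-\rho$.

The same holds for the shifts by $v_1-v_2$ and by $v_2-v_3$. These three vectors sum to zero. Therefore $\rho=-\rho$, a contradiction.

{\hfill $\Box$}
\medskip

\begin{remark}\label{r.10}
{\em Theorem~\ref{th.10} itself also covers multiple tiles that are not zonotopes. Let $P$ be the $24$-cell and let $Z$ be the zonotope generated by the twelve vectors $e_i\pm e_j$, $i<j$. No nonzero quadratic form vanishes on all these vectors. Hence they do not lie in two hyperplanes, and neither $Z$ nor $P+Z$ projects onto a parallelogram.

The inner products of a generator with the normals of two adjacent facets of~$P$ never have opposite signs. So, if a vector exposes a triangle of~$P$, then all generators orthogonal to it are parallel to that triangle. The corresponding face of $P+Z$ is two-dimensional and not centrally symmetric. All other faces of~$P$ are centrally symmetric, and hence so are all facets of $P+Z$. Thus $P+Z$ is a rational multiple tile, it is not a zonotope, and it satisfies the assumption of Theorem~\ref{th.10}.}
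\end{remark}
\bigskip

\begin{center}
\large{\textbf{Appendix}}
\end{center}
\bigskip

{\tt Proof of Lemma~\ref{l.10}.} Let $f=\sum c_a\delta_a$, and let $B$ be a positive integer not smaller than $\sup|g|\cdot\sum|c_a|$. Take a prime $p>B$. The $p$th convolution power of~$f$ is congruent to $f^{(p)}$ modulo~$p$, and it annihilates~$g$. Hence all values of $f^{(p)}*g$ are divisible by~$p$. Their absolute values do not exceed~$B$, so $f^{(p)}*g=0$.

The element $f^{(p)}$ has the same coefficients as~$f$, so the argument can be repeated. We get $f^{(n)}*g=0$ for every~$n$ without prime factors less than or equal to~$B$. It remains to take $M=B\,!$.

{\hfill $\Box$}
\medskip

{\tt Proof of Lemma~\ref{l.20}.} We argue by induction on~$n$. For $n=0$, the assumption says that $g=0$.

The abelian group~$H_1$ has an invariant mean. For a bounded function~$\varphi$, let $(A\varphi)(x)$ be the mean of $\varphi(x+h)$ over $h\in H_1$. The operator~$A$ is linear and commutes with all translations. The function $A\varphi$ is $H_1$-periodic, and $A\varphi=\varphi$ if $\varphi$ is $H_1$-periodic. Moreover, $\|A\varphi\|\le\|\varphi\|$. Indeed, for a finite subset~$X$ of a unit cube, $\sum_{x\in X}|A\varphi(x)|$ does not exceed the mean of $\sum_{x\in X}|\varphi(x+h)|$.

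Fix $a_2,\ldots,a_n$ and put $\varphi=\Delta_{a_2}^N*\cdots*\Delta_{a_n}^N*g$. For every $a\in S_1$, we have $\Delta_a^N*\varphi=0$. So $\varphi(x+ka)$ is a bounded polynomial in $k\in\z$, and hence it is constant. Thus $\varphi$ is $H_1$-periodic and $\varphi-A\varphi=0$. This means that
$$
\Delta_{a_2}^N*\cdots*\Delta_{a_n}^N*(g-Ag) \ = \ 0
$$
for all $a_2,\ldots,a_n$. We put $g_1=Ag$ and apply the inductive assumption to $g-Ag$.

{\hfill $\Box$}
\medskip

{\tt Proof of Lemma~\ref{l.30}.} Let $i\ne j$. Since $g_i$ is $L_i$-periodic and has a finite norm, the set where $|g_i|>\varepsilon/n$ consists of finitely many cosets of~$L_i$. Each of them meets $x+L_j$ in at most one coset of $L_i\cap L_j$. The latter group has rank less than~$d$, so this coset lies in a hyperplane.

At every point $y\in x+L_j$ outside these hyperplanes, we have $g_j(y)=g_j(x)$ and $|g_i(y)|\le\varepsilon/n$ for all $i\ne j$. This proves the inequality. The last assertion follows because finitely many hyperplanes cannot cover a shifted lattice.

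{\hfill $\Box$}

\end{document}
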